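# A short proof of the Eisenmann–Monod theorem on normal generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenmann and Monod proved that a perfect, compactly generated, locally compact group without infinite discrete quotients is normally generated by one element. Their proof uses the solution of Hilbert's fifth problem and the structure theories of compact connected groups, semisimple Lie groups and totally disconnected groups. We give a proof in four short lemmas that uses none of these. The only deep result it quotes is the Peter–Weyl theorem. The same proof shows that an arbitrary perfect, compactly generated, locally compact group is normally generated by one element if and only if all its discrete quotients are.

## 1. Introduction

Topological groups are Hausdorff, and quotients are taken by closed normal subgroups. A group is *perfect* if its commutator subgroup is dense. An element is a *normal generator* if it lies in no proper closed normal subgroup.

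**Theorem A** (Eisenmann–Monod [EM]). *Let $G$ be a compactly generated locally compact group without infinite discrete quotients. If $G$ is perfect, then it has a normal generator.*

### Previous work

The case of finite groups is classical; see [LW, 4.2]. Wiegold asked whether every finitely generated perfect group has a normal generator. Chen and Lodha [CL] showed that the answer is no, so the hypothesis on discrete quotients cannot simply be dropped.

To my knowledge, the proof in [EM] is the only previous proof of Theorem A. It first lifts normal generators through soluble normal subgroups and through products of simple groups. It then removes the identity component of $G$ layer by layer, using:

- the solution of Hilbert's fifth problem [MZ];
- the structure theorem for semisimple compact connected groups [HM, Theorem 9.19];
- the soluble radical of a Lie group and the decomposition of semisimple Lie groups.

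For the remaining totally disconnected group, it combines a separate argument for profinite groups with three results from Caprace–Monod [CM]. These are the theorem on the discrete residual, the existence of maximal non-cocompact closed normal subgroups, and the finiteness of their number.

### What is new

We prove Theorem A without any of this structure theory, and without reducing to the totally disconnected case. The idea is to look only at the simple quotients of $G$. One lifting lemma, a form of the Chinese remainder theorem, replaces both lifting results of [EM], the profinite case and the final covering argument. The finiteness statement that we need comes from a direct compactness argument.

The proof gives a stronger result, which appears to be new.

**Theorem B.** *Every perfect, compactly generated, locally compact group $G$ has an open normal subgroup $O$ such that every normal generator of $G/O$ lifts to a normal generator of $G$. In particular, $G$ has a normal generator if and only if every discrete quotient of $G$ has one.*

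Beyond the elementary properties of topological groups, we use two textbook facts. Both appear only in the last paragraph of the proof of Lemma 2.

- **Peter–Weyl.** A non-trivial compact group has a non-trivial quotient that is a compact Lie group, namely its image under a suitable finite-dimensional unitary representation.
- **Dimension.** If $N$ is a closed normal subgroup of a Lie group $Q$, then $N$ and $Q/N$ are Lie groups and $\dim Q=\dim N+\dim Q/N$.

Everything else is proved below, with no countability assumption. The origins of the individual ideas are recorded in Section 5.

## 2. Two consequences of compact generation

A compactly generated locally compact group is generated by a symmetric open neighbourhood $U$ of $1$ with compact closure. We call such a $U$ a *generating neighbourhood*. An empty intersection of subgroups means the whole group.

**Lemma 1.** *Let $G$ be a locally compact group with a generating neighbourhood $U$.*

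*(a) Every dense subgroup $H$ contains a finite set $F$ such that $G=\langle F\rangle U$.*

*(b) Let $\mathcal N$ be a family of closed normal subgroups with trivial intersection. Then some intersection $D$ of finitely many members of $\mathcal N$ has a relatively open subgroup $K$ that is compact and normal in $G$.*

*Proof.* (a) By density, $G=HU$. Since $\overline U^{\,2}$ is compact, $U^2\subseteq FU$ for some finite $F\subseteq H$. By induction, $U^{n+1}\subseteq F^nU$ for all $n\ge1$. Hence $G=\langle F\rangle U$.

(b) The compact set $\overline U^{\,3}\setminus U$ is disjoint from $\bigcap\mathcal N$. It is therefore disjoint from some intersection $D$ of finitely many members of $\mathcal N$. Put
$$K=D\cap U=D\cap\overline U^{\,3}.$$
This set is compact, symmetric and open in $D$, and it contains $1$. The sets $KK$ and $uKu^{-1}$, for $u\in U$, lie in $D\cap U^3\subseteq K$. So $K$ is a subgroup normalised by $U$, and hence by $G$. ∎

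## 3. Simple quotients

From now on, $G$ is perfect, compactly generated and locally compact. These properties pass to quotients.

Let $\mathcal M$ be the set of maximal proper closed normal subgroups of $G$. For $M\in\mathcal M$, the quotient $G/M$ is *simple*: it is non-trivial and all its non-trivial normal subgroups are dense. Being perfect, it is non-abelian, so its centre is trivial.

For $M\in\mathcal M$ and normal subgroups $X,Y$ of $G$, we have
$$X\not\le M\ \text{ and }\ Y\not\le M\quad\Longrightarrow\quad X\cap Y\not\le M. \tag{1}$$
Indeed, the images of $X$ and $Y$ in $G/M$ are dense. If $X\cap Y\le M$, these images would commute and $G/M$ would be abelian.

**Lemma 2.** *Every proper closed normal subgroup of $G$ lies in a member of $\mathcal M$.*

*Proof.* Passing to the quotient, it suffices to show that $G$ has a simple quotient whenever $G\neq1$.

Suppose first that $G$ has no non-trivial compact quotient. Then the union of a chain of proper closed normal subgroups is not dense. Otherwise Lemma 1(a) would give a member $N$ of the chain with $G=NU$, and $G/N$ would be compact. So the closure of the union is proper, and Zorn's lemma applies.

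Suppose now that $G$ has a non-trivial compact quotient. By Peter–Weyl, it has a non-trivial compact Lie quotient $Q$. If $Q$ is disconnected, its finite group of components has a simple quotient. If $Q$ is connected, replace it by a non-trivial quotient of $Q$ of least dimension. Every proper closed normal subgroup of $Q$ then has dimension zero, so it is discrete, and hence central by connectedness. The centre $Z(Q)$ is proper because $Q$ is perfect. Thus $Q/Z(Q)$ is simple. ∎

Consequently, for any closed normal subgroup $A$ and any $g\in G$,
$$gA\text{ is a normal generator of }G/A\iff g\text{ lies in no }M\in\mathcal M\text{ containing }A. \tag{2}$$

**Lemma 3** (lifting). *Let $B\le A$ be closed normal subgroups of $G$, and put*
$$\mathcal F=\{M\in\mathcal M:\ B\le M,\ A\not\le M\}.$$
*If $\mathcal F$ is finite or $A/B$ is compact, then every normal generator of $G/A$ lifts to a normal generator of $G/B$.*

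*Proof.* We claim that the natural continuous homomorphism
$$\varphi\colon A/B\longrightarrow P=\prod_{M\in\mathcal F}G/M$$
has dense image. By the definition of the product topology, it suffices to check this for finitely many distinct $M_1,\dots,M_n\in\mathcal F$. By (1), the normal subgroup $A_i=A\cap\bigcap_{j\ne i}M_j$ is not contained in $M_i$. So its image is dense in $G/M_i$ and trivial in $G/M_j$ for $j\neq i$. Hence $A_1\cdots A_n$ has dense image in $\prod_iG/M_i$, which proves the claim.

Let $gA$ be a normal generator of $G/A$, and consider the non-empty set
$$T=\{(x_M)\in P:\ x_M\ne g^{-1}M\text{ for all }M\in\mathcal F\}.$$
If $\mathcal F$ is finite, then $T$ is open. If $A/B$ is compact, then $\varphi$ is onto. In either case $\varphi(aB)\in T$ for some $a\in A$, which means that $ga$ lies in no member of $\mathcal F$. Nor does $ga$ lie in any $M\in\mathcal M$ containing $A$, since $g$ does not. By (2), $gaB$ is a normal generator of $G/B$. ∎

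**Lemma 4.** *Let $D$ be a closed normal subgroup of $G$, and let $M\in\mathcal M$. If $M\cap D$ is a proper open subgroup of $D$, then $M$ is open in $G$.*

*Proof.* The image $H$ of $D$ in $S=G/M$ is non-trivial and normal, hence dense. For $d\in D$, the map $x\mapsto[x,d]$ is continuous from $G$ to $D$, so the preimage of $M\cap D$ is open. Thus every element of $H$ has open centraliser in $S$.

By Lemma 1(a), $S=\langle F\rangle U$ with $F\subseteq H$ finite and $U$ relatively compact. We may assume that $F$ contains a non-trivial element. Since $S$ has trivial centre, the centraliser $C$ of $F$ is a proper open subgroup of $S$.

The normaliser $N$ of $C$ is open and contains $F$. So $S=NU$, and $N$ has finite index. Hence $C$ has finitely many conjugates. Their intersection is a proper open normal subgroup of $S$, and is therefore trivial. Thus $S$ is discrete. ∎

## 4. Proof of the theorems

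*Proof of Theorem B.* By (2), an element of $G$ is a normal generator if and only if its image in $G/\bigcap\mathcal M$ is. So we may assume that $\bigcap\mathcal M=1$.

Lemma 1(b), applied to $\mathcal M$, gives $M_1,\dots,M_k\in\mathcal M$ and a compact normal subgroup $K$ of $G$ that is an open subgroup of $D=M_1\cap\dots\cap M_k$.

Let $L$ be the intersection of all open normal subgroups of $G$ containing $K$. Apply Lemma 1(b) in $G/L$ to the images of these subgroups. Their finite intersections are open, so we obtain a compact open normal subgroup $O/L$ of $G/L$. We now have closed normal subgroups
$$1\le K\le L\le O\le G,$$
where $O$ is open and both $O/L$ and $K$ are compact.

Suppose that $M\in\mathcal M$ contains $K$ and is none of $M_1,\dots,M_k$. The subgroup $M\cap D$ is proper in $D$ by (1), and it is open in $D$ because it contains $K$. By Lemma 4, $M$ is open, so $L\le M$. Hence at most $k$ members of $\mathcal M$ contain $K$ but not $L$.

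Lemma 3 therefore applies to each of the pairs $(A,B)=(O,L)$, $(L,K)$ and $(K,1)$. Any normal generator of $G/O$ lifts successively to normal generators of $G/L$, $G/K$ and $G$.

The last assertion of the theorem follows, since $G/O$ is discrete and normal generators pass to quotients. ∎

*Proof of Theorem A.* Take $O$ as in Theorem B. By hypothesis, $G/O$ is finite. Lemma 3 with $(A,B)=(G,O)$ lifts the normal generator of the trivial group $G/G$ to one of $G/O$. Theorem B lifts this to a normal generator of $G$. ∎

## 5. Sources of the ideas

The references in this section are for credit only; the proofs above do not depend on them.

- Lifting normal generators along a normal series is also the strategy of [EM]. The series and the lifting lemma used here are different.
- Lemma 1(a) is standard. Its use with Zorn's lemma in Lemma 2 follows the existence of just-non-compact quotients, due to Grigorchuk and Willis; see [CM, Proposition 5.2].
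- The statement of Lemma 1(b) is due to Reid and Wesolek [RW, Theorem 3.3(1)], who prove it using the Gleason–Yamabe theorem and Cayley–Abels graphs. The totally disconnected case goes back to [CM, Proposition 2.5 and Corollary 4.1], inspired by Burger and Mozes [BM, Lemma 1.4.1]. The direct proof above, by avoiding a compact shell around the identity, uses a device familiar from the Chabauty topology.
- The density claim in Lemma 3 is the topological form of the classical independence of distinct non-abelian simple quotients.
- Lemma 4 adapts an argument of Barnea, Ershov and Weigel [BEW, Theorem 4.8] on elements with open centraliser in compactly generated, totally disconnected simple groups.
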